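\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newcommand{\fn}[1]{\mathsf{#1}}
\newcommand{\Ops}{\mathcal{O}}
\newcommand{\uplet}[3]{#1\mathbin{\upharpoonright}#2\mathbin{:=}#3}

\begin{document}

\title[Continuation models of call-by-value control]{Continuation Models of the Complete Call-by-Value $\lambda\mu$-Calculus: Classification, undecidability, and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the models in which the continuation-passing style (CPS) translation of the call-by-value $\lambda\mu$-calculus is interpreted. If termination and divergence are the only answers, there are exactly four order-extensional models, up to their finite elements. One of them is Scott's. In all four, equality of normal forms is $\Pi^0_1$-complete, so none has an effective complete calculus or a B\"ohm tree theorem. If the answers are the natural numbers, Hasegawa's CCV $\lambda\mu$-calculus is complete for Scott's model on normal forms.
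\end{abstract}

\maketitle

\section*{Introduction}

Hasegawa introduced the CCV (complete call-by-value) $\lambda\mu$-calculus, in which two terms are equal exactly when their CPS translations are $\beta\eta$-equal \cite{H1}. He characterized its termination properties by the translation and by union-intersection types \cite{H1,H2}. This completeness refers to the syntax of the target calculus. A program acquires its meaning one step later, when its translation is interpreted in a solution of
\[
D\cong[D\times K\to R],\qquad K=[D\to R],
\]
where $R$ is a domain of answers. The basic choice is $\Sigma=\{\bot<\top\}$, which records termination and nothing else. Is there a calculus that is complete for these models?

For the call-by-name $\lambda$-calculus the situation is well understood. The continuation model over $\Sigma$ is Scott's $D_\infty$ \cite{SR}. Its equality is that of B\"ohm trees up to infinite $\eta$-expansion \cite{Hy,Wa}, and it separates distinct $\beta\eta$-normal forms. Call-by-value has no such theorem. Its trees and normal form bisimulations \cite{La,KMP,AFL} are sound but not complete for observational equivalence, unless the language is enriched, for instance with state \cite{SL}. We prove that, with control operators, no such theorem can exist for \emph{any} order-extensional model over $\Sigma$. Our results are the following.

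\begin{enumerate}
\item Up to their finite elements, there are exactly four order-extensional continuation models over $\Sigma$. They include Scott's model and the fully abstract model.
\item In each of them, equality of closed normal forms is $\Pi^0_1$-complete.
\item If the answers are the natural numbers, Scott's model identifies two closed normal forms if and only if the CCV $\lambda\mu$-calculus does.
\end{enumerate}
The main result is (2). After the preliminaries, we verify (1) in \S\ref{four} as an intermediate step. We prove (2) in Thm.~\ref{main} and (3) in Thm.~\ref{complete}.

A normal form cannot loop, and it looks only a bounded distance into its arguments. Any long computation must therefore be done by the arguments, which are chosen by an adversary. We may think of an examiner who has one short question sheet and must audit a computation of unknown length. The examiner asks the candidate to supply the measuring instruments. With an instrument known to be exact to depth $k$, a fixed term can inspect objects exhaustively to depth $k+e$. In particular, it can certify that the next instrument to be handed over is exact to a greater depth. The same sheet is then used again with the new instrument. Jumps are essential in this argument, since they provide a greatest element against which upper bounds can be tested.

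\section{Preliminaries}

\subsection{CCV $\lambda\mu$-calculus}

Terms and jumps are given by
\[
M::=x\mid\lambda x.M\mid MM\mid\uplet MxM\mid\mu k.J,\qquad J::=[k]M\mid\uplet JxM,
\]
where $\uplet MxN$ is ${\sf let}\ x=N\ {\sf in}\ M$. The reduction rules are found in \cite{H1,H2}, and $=_{ccv}$ is the equality they generate. We write the target of the CPS translation with three sorts, namely values, continuations, and jumps:
\[
W::=x\mid\lambda xk.Q,\qquad C::=k\mid\lambda x.Q,\qquad Q::=CW\mid WWC.
\]
Up to $\beta$, a value $V$ of the source is translated into a value $V^*$ of the target. We use three results of \cite{H1}.
\begin{enumerate}
\item[(F1)] $V_1=_{ccv}V_2$ if and only if $V_1^*=_{\beta\eta}V_2^*$.
\item[(F2)] A term is normalizable if and only if its translation is.
\item[(F3)] The evaluation of a term terminates if and only if its translation is solvable.
\end{enumerate}
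An inverse translation is given by $x^\circ=x$, $(\lambda xk.Q)^\circ=\lambda x.\mu k.Q^\circ$, and
\begin{align*}
(kW)^\circ&=[k]W^\circ, & ((\lambda y.Q)W)^\circ&=\uplet{Q^\circ}y{W^\circ},\\
(W_1W_2k)^\circ&=[k]W_1^\circ W_2^\circ, & (W_1W_2(\lambda y.Q))^\circ&=\uplet{Q^\circ}y{W_1^\circ W_2^\circ}.
\end{align*}
It satisfies $(W^\circ)^*=_{\beta\eta}W$. By (F1) and (F2), we can pass effectively, in both directions, between closed normal values of the source and closed $\beta$-normal values of the target, preserving $\beta\eta$-equality of translations. We call either a \emph{closed normal form}, and work in the target from now on.

\subsection{Models with two answers}

We add two constant jumps $\bot$ and $\top$ for use in constructions. The closed normal forms in our theorems do not contain them.

\begin{defi}
A \emph{premodel} consists of sets $D$ and $K$ with application maps $D\times D\times K\to\Sigma$ and $K\times D\to\Sigma$, subject to the following conditions.
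\begin{enumerate}
\item Each element is determined by the function it induces. If $D$ and $K$ are ordered pointwise, all these functions are monotone.
\item Every value and every continuation, possibly with parameters from $D$ and $K$, denotes an element of $D$ or $K$, respectively.
\end{enumerate}
\end{defi}

It follows that every term is monotone in its parameters. We let $X$ range over the two sorts $D$ and $K$. We write $f(\vec x)$ for application in either sort, so $\vec x$ is a pair or a single value. Operations act on $\vec x$ componentwise.

\begin{defi}
For $b\in\Sigma$, the \emph{truncations} $\sigma^b_n$ are defined on both sorts by
\[
\sigma^b_0f=\lambda\vec x.\,b,\qquad\sigma^b_{n+1}f=\lambda\vec x.\,f(\sigma^b_n\vec x).
\]
We put $\pi_n=\sigma^\bot_n$. Its image in $X$ is the \emph{level} $X_n$. A premodel is a \emph{model} if, for every jump $Q(\vec x)$ with answer $\top$, there is $n$ such that $Q(\pi_n\vec x)=\top$.
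\end{defi}

\begin{lem}\label{trunc}
The following hold for all $b,c\in\Sigma$.
\begin{enumerate}
\item $\sigma^\bot_n\le\mathrm{id}\le\sigma^\top_n$.
\item If $i<j$, then $\sigma^b_i\sigma^c_j=\sigma^c_j\sigma^b_i=\sigma^b_i$.
\item $\sigma^b_n\sigma^b_n=\sigma^b_n\sigma^c_n\sigma^b_n=\sigma^b_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Induction on the index, using $\sigma^b_{i+1}\sigma^c_{j+1}f=\lambda\vec x.\,f(\sigma^c_j\sigma^b_i\vec x)$.
\end{proof}

Hence $X_0$ is a singleton, $X_n\subseteq X_{n+1}$, and $X_{n+1}$ consists of the elements that depend only on $\pi_n\vec x$. Every level is finite. Reversing all orders in a premodel yields a premodel, its \emph{dual}, in which $\bot$ and $\top$ exchange roles.

\begin{exam}\label{models}
(1) \emph{Scott's model} is the inverse limit solution of the two domain equations with $R=\Sigma$, all continuous functions being allowed.

(2) The \emph{term model} consists of the closed values and continuations, identified when they induce the same function. A closed jump has answer $\top$ if it head reduces to $\top$, or equivalently, if it denotes $\top$ in Scott's model. Monotonicity is Milner's context lemma \cite{Mi}, and the condition on $\pi_n$ is inherited from Scott's model. In the inverse translation we may read $\top$ as a jump to the top level and $\bot$ as a loop. So, by (F3), two closed values of the source are equal in this model if and only if they terminate in the same contexts. This is the fully abstract model.

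(3) Two further term models arise by adding jumps $Q\wedge Q'$ or jumps $Q\vee Q'$, interpreted by meet and join in $\Sigma$. They describe contexts with demonic and angelic choice.
\end{exam}

\subsection{A typed layer}\label{typed}

It is convenient to program with the types
\[
\alpha::=\Sigma\mid D\mid K\mid\alpha_1\times\cdots\times\alpha_r\to\Sigma\quad(r\ge1).
\]
Each type is coded in $D$. For the type $D$, both $\fn{code}$ and $\fn{read}$ are the identity. For the other types we put $d=\lambda xk.\bot$, $\varepsilon=\lambda x.\bot$, and
\begin{align*}
\fn{code}_\Sigma\,Q&=\lambda xk.Q, &\fn{read}_\Sigma\,a&=a\,d\,\varepsilon,\\
\fn{code}_K\,\kappa&=\lambda xk.\kappa x, &\fn{read}_K\,a&=\lambda x.\,a\,x\,\varepsilon,
\end{align*}
\begin{align*}
\fn{code}\,\Phi&=\lambda x_1k.\,k(\lambda x_2k.\,k(\cdots\lambda x_rk.\,\Phi(\fn{read}\,x_1,\ldots,\fn{read}\,x_r))),\\
(\fn{read}\,a)(y_1,\ldots,y_r)&=a\,(\fn{code}\,y_1)(\lambda a_2.\,a_2\,(\fn{code}\,y_2)(\cdots\lambda a_r.\,a_r\,(\fn{code}\,y_r)\,\varepsilon)).
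\end{align*}
A type denotes the set of all $\fn{read}\,a$, and $\fn{read}\circ\fn{code}$ is the identity on it. This interprets the simply typed $\lambda$-calculus by monotone functions, ordered pointwise. Typed terms abbreviate terms of the target. As sets of functions, $D$ and $K$ coincide with the types $D\times K\to\Sigma$ and $D\to\Sigma$.

Types built from $\Sigma$ alone are \emph{pure}. For $n\ge1$ the level $X_n$ is definably isomorphic to a pure type. Indeed $D_1\cong K_1\cong\Sigma$, while $D_{n+1}\cong(D_n\times K_n\to\Sigma)$ and $K_{n+1}\cong(D_n\to\Sigma)$.

\begin{rema}\label{layers}
Coding costs a constant number of levels. If $\Phi$ depends only on $\pi_l$ of the codes of its $r$ arguments, then $\fn{code}\,\Phi\in D_{l+2r}$. If the codes of $y_1,\ldots,y_r$ lie in $D_l$, then $(\fn{read}\,a)(y_1,\ldots,y_r)$ depends only on $\pi_{l+2r}a$. Both facts follow by unfolding the definitions from the inside.
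\end{rema}

\section{Undecidability}

The main theorem of this section is that equality of closed normal forms is $\Pi^0_1$-complete in every model. Until Thm.~\ref{main} we work in an arbitrary premodel. The extra generality is needed because a closed normal form cannot tell $\bot$ from $\top$, which forces us to consider the dual as well. We put $T(0)=1$ and $T(i+1)=2^{T(i)}$.

\subsection{The four models}\label{four}

A \emph{type structure} is a Henkin model of the pure types over $\Sigma$ whose functions are monotone and ordered pointwise. Each premodel contains one. We write $F_N$ for its set of functions $\Sigma^N\to\Sigma$, with $F_0=\Sigma$. We write $\Ops$ for the set of those among $\wedge,\vee$ that belong to $F_2$.

The following proof uses Laird's method of definable retractions. He treated $\Ops=\{\wedge\}$ in \cite{L05} and the bistable model, where $\Ops=\emptyset$, in \cite{L07}. See also \cite{BLP} for the models of unary PCF.

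\begin{prop}\label{univ}
Every element of a type structure is denoted by a closed simply typed term with constants $\bot$, $\top$, and those in $\Ops$. Type structures with the same $\Ops$ are isomorphic.
\end{prop}

\begin{proof}
Suppose $f\in F_N$ has two distinct minimal sets $A,B$ of variables that make it $\top$. Substitute $\top$ on $A\cap B$, $x$ on $A\setminus B$, $y$ on $B\setminus A$, and $\bot$ elsewhere. The result is $x\vee y$. So, if $\vee\notin\Ops$, every $f$ is either $\bot$ or the conjunction $c_A$ of a set $A$ of variables. If also $\wedge\notin\Ops$, then $|A|\le1$. The case $\Ops=\{\vee\}$ is dual, and disjunctive normal forms settle the remaining case. Hence the elements of $F_N$ are definable.

Next we give a term $G(f,(z_p)_{p\in F_N})$ such that $G(f,(\Phi p)_p)=\Phi f$ for every monotone $\Phi\colon F_N\to\Sigma$ with $\Phi\bot=\bot$ and $\Phi\top=\top$.
\begin{itemize}
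\item If $\Ops=\emptyset$, take $f(z_{p_1},\ldots,z_{p_N})$, where the $p_i$ are the projections.
\item If $\Ops=\{\wedge\}$, take $G_\emptyset$. Here $G_A=z_{c_A}\wedge f(y_1,\ldots,y_N)$, with $y_i=\top$ for $i\in A$ and $y_i=G_{A\cup\{i\}}$ otherwise. For $f=\bot$ this gives $\bot$. For $f=c_B$ it gives $\bigwedge_{A\subseteq B}\Phi c_A=\Phi c_B$. The case $\Ops=\{\vee\}$ is dual.
\item If $\Ops=\{\wedge,\vee\}$, take $\bigvee_p(z_p\wedge\bigwedge_{p(\vec b)=\top}f(\vec b))$.
\end{itemize}
Now every monotone $\Phi$ satisfies
\[
\Phi f=\Phi(\lambda\vec x.\,G(f,(\Phi p)_p)).
\]
This is trivial if $\Phi$ is constant, and otherwise $\Phi(\lambda\vec x.z)=z$. Thus a function $\Phi(f,\vec y)$ is recovered by a fixed term from the functions $\Phi(\lambda\vec x.z,\vec y)$ of $(z,\vec y)$ and $\Phi(p,\vec y)$ of $\vec y$.

Eliminating arguments one by one in this way, we see that a type whose arguments have types $F_N$ is a definable retract of a product of types $F_{N'}$. By induction on types, so is every pure type. Therefore all elements are definable. Finally, two closed terms have the same denotation if and only if they give the same answer on all closed arguments. These answers are computed by normalization and do not depend on the structure.
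\end{proof}

All four values of $\Ops$ occur in Example~\ref{models}. In the three term models, evaluation shows that a jump is, as a function of subjumps, a constant or respectively a projection, a conjunction, or a disjunction. This proves result (1) of the Introduction.

\begin{cor}\label{tables}
We have $|X_n|\le T(n+2)$. The application tables of the levels up to $n$, with their inclusions, depend only on $\Ops$. They can be computed in time $T(n+c)$ for a constant $c$.
\end{cor}

\begin{proof}
Let $d_n=\max(|D_n|,|K_n|)$. From $d_0=1$ and $d_{n+1}\le2^{d_n^2}$ we obtain $4d_n^2\le T(n+2)$ by induction. By Prop.~\ref{univ}, we may compute the tables in any type structure with the given $\Ops$. We use all monotone functions for $\{\wedge,\vee\}$, the monotone bistable functions \cite{L07} for $\emptyset$, the monotone stable functions on biorders \cite{L05} for $\{\wedge\}$, and the dual of the last for $\{\vee\}$. In each of them a function space, with its relations, is obtained from the argument spaces by exhaustive search through all maps.
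\end{proof}

We fix the numbering of each level produced by this computation. We also need versions of the finite elements in which the two answers are parameters.

\begin{defi}
For $b\in\Sigma$, let $U^b_0$ contain all elements of both sorts. Let $U^b_{n+1}$ contain those $f$ such that $f(\vec x)=b$ whenever $\vec x$ lies in $U^b_n$. A \emph{regular family} for $f\in X_n$ is a term $\hat f(m,m')$, with parameters and with variables $m,m'$ of type $\Sigma$, whose values lie in $X_n$ and satisfy
\[
\hat f(\bot,\top)=f,\qquad\hat f(b,b)\in U^b_n\quad(b\in\Sigma).
\]
\end{defi}

\begin{lem}\label{regular}
\begin{enumerate}
\item Every $f\in X_n$ has a regular family.
\item For $i\le j$, the truncation $\sigma^b_i$ maps $U^b_i$ into $U^b_j$, and $U^b_j$ into $U^b_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction, $\pi_n$ preserves $U^b_n$. Hence $U^b_n\cap X_n$ corresponds to the logical predicate generated by $\{b\}\subseteq\Sigma$ at the pure type of $X_n$. Take a term defining $f$ by Prop.~\ref{univ}, and replace $\bot,\top$ with $m,m'$. For $m=m'=b$ all its constants satisfy the predicate, since $b\wedge b=b\vee b=b$. So the term satisfies it too.

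(2) We prove both claims by induction on $i$. For $i=0$, the element $\lambda\vec x.b$ belongs to every $U^b_j$. If $f\in U^b_{i+1}$ and $\vec x\in U^b_j$, then $\sigma^b_i\vec x\in U^b_i$, so $(\sigma^b_{i+1}f)(\vec x)=b$. The other claim is symmetric.
\end{proof}

\subsection{Tests and quantifiers}

A \emph{test} is a function $\Sigma\to\Sigma$. It \emph{succeeds} if it is the identity. Otherwise it is constant. We write $L_1;L_2$ for the composite $z\mapsto L_1(L_2z)$, which succeeds if and only if both tests do. A \emph{Boolean} is one of the two projections $\Sigma\times\Sigma\to\Sigma$, the first being true. It serves as its own conditional.

Our tests contain free variables, called \emph{oracles}, whose values the adversary chooses. For each test we show what its success implies for arbitrary oracles, and that suitable oracles make it succeed.

\begin{defi}
A \emph{domain} is a nonempty list $S=(s_0,\ldots,s_{N-1})$ of distinct elements of a type, or of a product of types, with two operations. The operation $\fn{lt}(s_i,s_j)$ is the Boolean for $i<j$. The operation $\fn{all}$ satisfies, for every $u$,
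\[
\fn{all}(u,z)=u(s_0,u(s_1,\ldots u(s_{N-1},z)\ldots)).
\]
The \emph{position} of $s_i$ is $i$.
\end{defi}

With $\fn{all}$ we can compose a family of tests indexed by $S$. We can also evaluate quantifiers, since $\forall s.\varphi(s)$ is the Boolean $\lambda tf.\,\fn{all}(\lambda sz.\,\varphi(s)(z,f),t)$. Equality $\fn{eq}$ is defined from $\fn{lt}$. A product of domains is a domain in the lexicographic order.

The use of iterators as quantifiers goes back to Statman \cite{St}; see also \cite{HKM}. There the iterator over a powerset is computed by reduction. A normal form cannot do this, so we take the iterator from an oracle and verify it.

\begin{lem}\label{pow}
There are simply typed terms $\fn{all}'$, $\fn{lt}'$, and a test $\fn{Pow}$, built from $\fn{all}$, $\fn{lt}$, and an oracle $I$, with the following properties for every domain $S$.
\begin{enumerate}
\item If $\fn{Pow}$ succeeds, $\fn{all}'$ and $\fn{lt}'$ are the operations of a domain having one element $\bar A$ for each $A\subseteq S$. Moreover, $\bar A(s,\cdot,\cdot)$ is the Boolean for $s\in A$.
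\item Some value of $I$ makes $\fn{Pow}$ succeed.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ range over the type $S\times\Sigma\times\Sigma\to\Sigma$, and write $y_s=y(s,\cdot,\cdot)$. We call $y$ \emph{good} if $y_s$ is a Boolean for every $s\in S$. A good $y$ describes a subset of $S$.

A monotone $p\colon\Sigma^2\to\Sigma$ is a constant, a Boolean, $\wedge$, or $\vee$. The test $z\mapsto p(p(z,\bot),p(\top,z))$ succeeds exactly for the Booleans. Composing these tests for all $p=y_s$, we obtain a test $\fn{good}(y)$ that succeeds if and only if $y$ is good. Put
\[
\fn{norm}(y)=\lambda xtf.\,\fn{all}(\lambda sz.\,\fn{eq}(x,s)(y_s(t,f),z),\ \bot).
\]
This element depends only on $(y_s)_{s\in S}$, and $\fn{norm}(y)_s=y_s$. We define $\bar A=\fn{norm}(y)$ for any good $y$ describing $A$. Let $A<B$ if the last element of the symmetric difference lies in $B$. This linear order extends inclusion. It is first-order definable over $S$, which gives $\fn{lt}'$. Using $\fn{norm}$ we also obtain terms for $\bar\emptyset$ and for $\overline{A\cup\{s\}}$. Define
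\[
\fn{all}'(u,z)=I\bigl(\lambda yz'.\,\fn{good}(y)(u(\fn{norm}(y),z')),\ z\bigr).
\]
If $y$ is not good, $\fn{good}(y)$ is constant, and the first argument of $I$ ignores $u$ at $y$. Therefore $\fn{all}'(u,z)$ depends only on $z$ and on the tests $u(\bar A,\cdot)$, and it does so monotonically.

Using $\fn{lt}'$, define $u^b_{A,z}(\bar B,z')$ to be $z'$ if $B<A$, to be $z$ if $B=A$, and to be $b$ if $B>A$. Let $\fn{step}(A)$ be the composite of the two tests
\[
z\mapsto\fn{all}'(u^b_{A,z},b)\qquad(b=\bot,\top).
\]
Let $E(\bar A,\cdot)$ be the composite of $\fn{step}(A\cup\{s\})$ over $s\in S$. We set
\[
\fn{Pow}=\fn{all}'(\lambda yz.z,\cdot)\ ;\ \fn{step}(\emptyset)\ ;\ \fn{all}'(E,\cdot).
\]

(1) Suppose $\fn{step}(A)$ succeeds. Then $\fn{all}'(u^\bot_{A,\top},\bot)=\top$ and $\fn{all}'(u^\top_{A,\bot},\top)=\bot$. By monotonicity we obtain:
\begin{quote}
$(*)_A$\quad if $u(\bar B,\cdot)$ succeeds for all $B<A$ and $u(\bar A,\cdot)$ is the constant $c$, then $\fn{all}'(u,\cdot)$ is the constant $c$.
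\end{quote}
Assume that $\fn{Pow}$ succeeds. We show by induction on $A$ that $\fn{step}(A)$ succeeds. This is given for $A=\emptyset$. Otherwise $(*)_B$ holds for all $B<A$. As $\fn{all}'(E,\cdot)$ is not constant, there is no least $B<A$ at which $E(\bar B,\cdot)$ fails. So $E(\bar B,\cdot)$ succeeds for all $B<A$. Since $A=B\cup\{s\}$ for one such $B$, the test $\fn{step}(A)$ succeeds.

Thus $(*)_A$ holds for all $A$. It gives the equation required of $\fn{all}'(u,z)$ when some $u(\bar A,\cdot)$ fails. The first factor of $\fn{Pow}$ gives it when none fails.

(2) Let $I(v,z)=v(\bar A_0,v(\bar A_1,\ldots z))$, with the subsets in increasing order. Then $\fn{all}'$ satisfies the equation of a domain, and every factor of $\fn{Pow}$ succeeds.
\end{proof}

\begin{lem}\label{pred}
Let $S$ be a domain with $N$ elements, and let $g_1,\ldots,g_r$ range over $S$ or fixed iterated powersets of $S$. Let $p$ be a predicate of $N$ and the positions of the $g_i$, decidable in time bounded by a fixed tower of exponentials in $N$. Then a simply typed term computes the Boolean for $p$, provided finitely many tests $\fn{Pow}$ succeed. The term does not depend on $N$, and is obtained effectively from the algorithm and its bound.
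\end{lem}

\begin{proof}
Take an iterated powerset $H$ of $S$ so large that the algorithm runs in time polynomial in $|H|$. Consider the finite structure consisting of $S$, the domains of the $g_i$, and $H$, with their orders. By Fagin's theorem \cite{Fa}, a polynomial-time property of finite structures is expressed by an existential second-order formula. The relation variables of the formula range over powersets of products of our domains. These are domains by Lem.~\ref{pow}, so the formula can be evaluated.
\end{proof}

\subsection{Inspecting an oracle}\label{inspect}

Let $Q(m,m')$ be a jump with two variables of type $\Sigma$. We define tests
\[
\fn{assert}_\bot(Q)\colon z\mapsto Q(z,\top),\qquad\fn{assert}_\top(Q)\colon z\mapsto Q(\bot,z).
\]
Write $\bar b$ for the answer other than $b$. Directly from the definition,
\begin{equation}\label{assert}
\fn{assert}_{\bar b}(Q)\text{ succeeds}\iff Q(\bot,\top)=\bar b\ \text{ and }\ Q(b,b)=b.
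\end{equation}

A \emph{decoder} of $X_n$ on a domain $G$ with $|G|\ge|X_n|$ is a term $\fn{dec}(g,m,m')$ of sort $X$ such that $\fn{dec}(g,\bot,\top)$ is the $i$-th element of $X_n$ whenever $g$ has position $i<|X_n|$. It is \emph{regular} if each such $\fn{dec}(g,\cdot,\cdot)$ is a regular family. We write $\hat x(m,m')$ for the family that a decoder assigns to $x$.

In the next two lemmata, we assume that the table entries consulted are available as Booleans of the positions. Lem.~\ref{pred} will supply them.

\begin{lem}\label{dec}
Suppose we have $\pi_{n+1}$, decoders of $D_n$ and $K_n$, and a domain $G$ with $|G|\ge|X_{n+1}|$. For an oracle $h$, put
\[
\fn{dec}(g,m,m')=\pi_{n+1}(\lambda\vec x.\,h(g,m,m',\vec x)).
\]
There is a test whose success implies that $\fn{dec}$ is a decoder of $X_{n+1}$. If the given decoders are regular, some $h$ makes the test succeed and makes $\fn{dec}$ regular.
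\end{lem}

\begin{proof}
Let $g$ range over the positions of the elements $f\in X_{n+1}$, and let $\vec x$ range over the arguments of level $n$. We compose the tests
\[
\fn{assert}_{f(\vec x)}\bigl(\fn{dec}(g,m,m')(\hat{\vec x}(m,m'))\bigr).
\]
If they succeed, then $\fn{dec}(g,\bot,\top)$ agrees with $f$ on level $n$ by (\ref{assert}). Both lie in $X_{n+1}$, so they are equal. For the second claim, define $h$ by cases on $g$ from regular families of the elements $f$. The jump under test then has answer $b$ at $(b,b)$, by the definition of $U^b_{n+1}$. So (\ref{assert}) applies.
\end{proof}

The next lemma is the point where finitely many tests control an oracle on \emph{all} arguments, of whatever level.

\begin{lem}\label{bound}
Suppose we have $\sigma^\bot_n$, $\sigma^\top_n$, and decoders of $D_n$ and $K_n$, where $n\ge1$. Let $B^\bot,B^\top\in D_n$, and let $Z(m,m')$ be a term of sort $D$. There is a test $\fn{Bound}$ with the following properties.
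\begin{enumerate}
\item If it succeeds, then $B^\bot\le Z(\bot,\top)\le B^\top$ in $D$.
\item It succeeds if the decoders are regular and $Z$ is a regular family for some $Y\in D_N$ with $N>n$ and $B^\bot\le Y\le B^\top$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $b\in\Sigma$ and each $\vec x$ of level $n$ with $B^b(\vec x)=\bar b$, we include the test
\[
\fn{assert}_{\bar b}\bigl(Z(m,m')(\sigma^b_n\,\hat{\vec x}(m,m'))\bigr).
\]
Note that $B^b(\vec x)$ depends only on $\pi_{n-1}\vec x$. By Lem.~\ref{trunc}(2), it is unchanged if we apply $\sigma^\bot_n$ or $\sigma^\top_n$ to $\vec x$.

(1) Put $Y=Z(\bot,\top)$ and let $\vec x$ be arbitrary. If $B^\bot(\vec x)=\top$, the test at $\pi_n\vec x$ gives $Y(\vec x)\ge Y(\pi_n\vec x)=\top$. Suppose $B^\top(\vec x)=\bot$, and put $\vec y=\pi_n\sigma^\top_n\vec x$. Then $B^\top(\vec y)=\bot$, so the test at $\vec y$ gives $Y(\sigma^\top_n\vec y)=\bot$. By Lem.~\ref{trunc}(3) and (1), we have $\sigma^\top_n\vec y=\sigma^\top_n\vec x\ge\vec x$. Hence $Y(\vec x)=\bot$.

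(2) We check the right-hand side of (\ref{assert}). We have $B^b(\sigma^b_n\vec x)=\bar b$, so $Y(\sigma^b_n\vec x)=\bar b$ by the assumed inequalities. Next, $\hat{\vec x}(b,b)$ lies in $U^b_n$. By Lem.~\ref{regular}(2), its image under $\sigma^b_n$ lies in $U^b_{N-1}$. Since $Z(b,b)\in U^b_N$, the answer at $(b,b)$ is $b$.
\end{proof}

\subsection{The reduction from the halting problem}

We now collect the instruments needed at level $k$ into a tuple. It is crucial that this tuple has level $k$ plus a \emph{constant}, for a fixed term can extend its reach only by a constant. We first show that large domains fit into low levels.

\begin{lem}\label{codes}
There are a constant $c_1$ and sets $S_i\subseteq D_{i+c_1}$ with $|S_i|=T(i)$ that have the following property. For each $s\in S_i$ there is a term $\fn{is}_s(x)$, depending only on $\pi_{i+c_1}x$, which for $x\in S_i$ is the Boolean for $x=s$.
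\end{lem}

\begin{proof}
Let $S_0=\{d\}$. For $A\subseteq S_i$, use the terms $\fn{is}_s$ to define by cases a function $\chi_A(x,t,f)$ that is the Boolean for $x\in A$ when $x\in S_i$. Let $S_{i+1}$ consist of the values
\[
\fn{code}\,\chi_A=\lambda xk.\,k(\fn{code}\,\chi_A(x,\cdot,\cdot)).
\]
Such a value depends only on $\pi_{i+c_1}x$. What it passes to $k$ is the code of a function $\Sigma^2\to\Sigma$, whose level is bounded by an absolute constant. So it lies in $D_{i+1+c_1}$ if $c_1$ is large enough. To recognize $\fn{code}\,\chi_A$, we call $y$ on each $s\in S_i$ and compare the resulting Boolean with that for $s\in A$. The continuations in these calls also have constant level. Hence only $\pi_{i+1+c_1}y$ is inspected.
\end{proof}

The stages of the construction are distinguished by \emph{labels}, which are Scott numerals:
\[
\iota_0=\fn{code}(\lambda zs.\,z),\qquad\iota_{j+1}=\fn{code}(\lambda zs.\,s(\iota_j)),
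\]
where $z$ has type $\Sigma$ and $s$ has type $D\to\Sigma$. Functions can be defined by cases on any finite set of labels. By Rem.~\ref{layers}, there is a constant $a\ge1$ such that $\iota_j\in D_{a(j+1)}$.

\begin{defi}
Let $k=aj$. A \emph{kit of rank $j$} is a tuple of nine values: the label $\iota_j$ and the codes of
\begin{itemize}
\item the operations $\fn{all}$ and $\fn{lt}$ of a domain $S\subseteq D$ with $T(k+2)$ elements,
\item regular decoders of $D_k$ and $K_k$ on $S$, and
\item the truncations $\sigma^\bot_k$ and $\sigma^\top_k$ on both sorts.
\end{itemize}
\end{defi}

\begin{lem}\label{kits}
There are kits $\Theta_j$ of rank $j\ge1$ and a constant $c'$ such that the values
\[
B^b_j=\fn{code}\bigl(\lambda\Phi z.\,\Phi(\Theta_1,\Phi(\Theta_2,\ldots\Phi(\Theta_j,b)\ldots))\bigr)\qquad(b\in\Sigma)
\]
lie in $D_{aj+c'}$. Their tables depend only on $\Ops$ and are computable in time $T(aj+c'')$ for a constant $c''$.
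\end{lem}

\begin{proof}
Take $S=S_{k+2}$ from Lem.~\ref{codes}. It is large enough by Cor.~\ref{tables}. Define $\fn{all}$ by its equation, and define $\fn{lt}$ and the decoders by cases, using Lem.~\ref{regular}(1). By Rem.~\ref{layers}, $S$ and all components lie in $D_{k+c}$ for a constant $c$.

For a list and a tuple in $D_{k+c}$, the conditions defining a kit need only be checked on arguments of level $k+c$ plus a constant. They can therefore be decided from the tables of Cor.~\ref{tables}. Let $\Theta_j$ be the first kit found by exhaustive search. Rem.~\ref{layers} bounds the level of $B^b_j$, and its table is obtained by evaluating the displayed term.
\end{proof}

For rank $0$ we use closed simply typed terms $\Theta_0$. Its domain consists of the four projections $\Sigma^4\to\Sigma$, and its decoders and truncations are constant.

Fix a Turing machine $\mathcal M$ and one of the four sets $\Ops$. Put $e=a+c'$. We introduce an oracle $y$ and put $Z(m,m')=\lambda xk.\,y(m,m',x,k)$. We define a test $\fn{Stage}(\Theta)$, in which $\Theta$ is a tuple of variables. All its oracles other than $y$ receive the label of $\Theta$ as an extra first argument. We describe the test by its behavior on a kit of rank $j$, with $k=aj$.
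\begin{enumerate}
\item[(i)] Run the tests $\fn{Pow}$ for the $e$-fold powerset $G$ of $S$, and those that Lem.~\ref{pred} requires for the predicates used below.
\item[(ii)] If $\mathcal M$ halts within $j$ steps, do nothing more.
\item[(iii)] Otherwise, apply Lem.~\ref{dec} successively to obtain decoders on $G$ for the levels $k+1,\ldots,k+e$ of both sorts. The truncations of these levels are obtained from those in $\Theta$ by unfolding the definition at most $e$ times.
\item[(iv)] Then run the test $\fn{Bound}$ of level $k+e$ for $Z$, $B^\bot_{j+1}$, and $B^\top_{j+1}$.
\end{enumerate}
The number $|S|=T(k+2)$ determines $j$. By Cor.~\ref{tables} and Lem.~\ref{kits}, all predicates consulted in (ii)--(iv) meet the time bound of Lem.~\ref{pred}. Also $|G|=T(k+e+2)\ge|X_{k+e}|$. So $\fn{Stage}$ is a single term, independent of $j$ and computable from $\mathcal M$. Finally, we put
\[
\fn{Test}=\fn{Stage}(\Theta_0)\ ;\ \bigl(z\mapsto(\fn{read}\,Z(\bot,\top))(\Phi_0,z)\bigr),\qquad\Phi_0=\lambda\Theta z.\,\fn{Stage}(\Theta)(z).
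\]
Let $h$ be the oracle that supplies the decoder of $D_{k+e}$ in (iii).

\begin{prop}\label{reduction}
Consider a premodel whose set of operations is $\Ops$.
\begin{enumerate}
\item If $\mathcal M$ halts, some values of the oracles make $\fn{Test}$ succeed.
\item If $\mathcal M$ does not halt and $\fn{Test}$ succeeds, then $\lambda\vec x.\,h(\iota,g,\bot,\top,\vec x)$ takes infinitely many values as $\iota$ and $g$ vary.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $\mathcal M$ halts after exactly $t$ steps. Put
\[
Y=\fn{code}\bigl(\lambda\Phi z.\,\Phi(\Theta_1,\ldots\Phi(\Theta_t,z)\ldots)\bigr).
\]
We have $Y\in D_N$ for some $N>at+e$, and $B^\bot_j\le Y\le B^\top_j$ for $1\le j\le t$. Choose $y$ so that $Z$ is a regular family for $Y\in D_N$. Define the other oracles by cases on $\iota_0,\ldots,\iota_t$, using the values provided by Lem.~\ref{pow}(2) and Lem.~\ref{dec}. For $j<t$, the test $\fn{Stage}(\Theta_j)$ succeeds by these lemmata and Lem.~\ref{bound}(2). For $j=t$, it ends successfully at (ii). With this choice of $y$, $\fn{Test}$ is the composite of these $t+1$ tests.

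(2) Put $Y=Z(\bot,\top)$. Both $\fn{Stage}(\Theta_0)$ and $(\fn{read}\,Y)(\Phi_0,\cdot)$ succeed. We show by induction that $\fn{Stage}(\Theta_j)$ succeeds for every $j$.

Suppose this holds for $j$. By (i), the domains and predicates are correct. Since $\mathcal M$ does not halt, (iii) and (iv) are executed. Hence the decoders are correct, and $B^\bot_{j+1}\le Y\le B^\top_{j+1}$ by Lem.~\ref{bound}(1). Let $L=\fn{Stage}(\Theta_1);\ldots;\fn{Stage}(\Theta_{j+1})$. Applying the two inequalities to $\Phi_0$, we obtain
\[
L(\bot)\le(\fn{read}\,Y)(\Phi_0,\bot)=\bot,\qquad L(\top)\ge(\fn{read}\,Y)(\Phi_0,\top)=\top.
\]
So $L$ succeeds, and so does its last factor.

At stage $j$, the elements $\pi_{aj+e}(\lambda\vec x.\,h(\iota_j,g,\bot,\top,\vec x))$ exhaust $D_{aj+e}$. The size of this level is unbounded by Lem.~\ref{codes}.
\end{proof}

\begin{lem}\label{normal}
For a variable $z$ of type $\Sigma$, the jump $\fn{Test}(z)$ has a $\beta$-normal form.
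\end{lem}

\begin{proof}
We show that it is simply typable once each occurrence of an oracle is given its own type. Then it normalizes, and identifying the occurrences again creates no redex.

The terms of Lem.~\ref{pow} and Lem.~\ref{pred} are simply typed over the type of the elements of $S$. Take atoms $\delta,\gamma$, and put $D^{(0)}=\delta\times\gamma\to\Sigma$ and $K^{(0)}=\delta\to\Sigma$. Put also
\[
D^{(i+1)}=D^{(i)}\times K^{(i)}\to\Sigma,\qquad K^{(i+1)}=D^{(i)}\to\Sigma.
\]
We give the decoders of level $k+i$ the result type $X^{(i)}$, and the truncations of that level the type $X^{(i)}\to X^{(i)}$. Each component of $\Theta$ is then used at one type, and the label is only passed to oracles. The two copies of $\fn{Stage}$ are typed separately. The operations $\fn{code}$ and $\fn{read}$ merely curry and wrap their arguments, and preserve simple typability.

The recursive equations for $D$ and $K$ are needed only because $Z$ is both inspected in (iv) and applied to $\Phi_0$. These are different occurrences of the oracle $y$.
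\end{proof}

\begin{thm}\label{main}
In every model, the set of pairs of closed normal forms with the same denotation is $\Pi^0_1$-complete.
\end{thm}

\begin{proof}
First we show that inequality is recursively enumerable. If two elements of $D$ differ on $\vec x$, they differ on some $\pi_n\vec x$, by the definition of a model and monotonicity. The answer of a $\beta$-normal jump is computable when its variables denote given elements of finite levels. Indeed, its head variable lies in some $X_{n+1}$, so we need only $\pi_n$ of the arguments. For a variable, this is read from the tables. For an abstraction, we evaluate the body, a smaller normal jump, on all arguments of level $n-1$; if $n=0$ there is nothing to compute.

For hardness, let $\Ops$ be the set of operations of the model, and let $\mathcal M$ be a Turing machine. If $\wedge\in\Ops$, we prefix to $\fn{Test}$ the tests $p(\cdot,\top);p(\top,\cdot)$ for a new oracle $p$. They succeed if and only if $p=\wedge$. If $\vee\in\Ops$, we add the dual tests. By Lem.~\ref{normal}, the resulting jump has a normal form $Q(\bot,\top,z)$. Here we display the two constants, and leave the oracles $o_1,\ldots,o_r$ implicit.

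Take new variables $w$ and $k$, and put $e_0=w\,w\,k$ and $e_1=k\,w$. For $i=0,1$, define the closed normal forms
\[
W_i=\lambda o_1k.\,k(\cdots\lambda o_rk.\,k(\lambda wk.\,Q(e_0,e_1,e_i))\cdots).
\]
Constant $w$ and $k$ give $(e_0,e_1)$ any value in $\Sigma^2$. Hence $W_0$ and $W_1$ have different denotations if and only if, for some oracles and some $b\in\Sigma$, the test $Q(b,\bar b,\cdot)$ succeeds. If $\mathcal M$ halts, this happens with $b=\bot$ by Prop.~\ref{reduction}(1).

Conversely, suppose $Q(b,\bar b,\cdot)$ succeeds. We may replace all oracles by their images under $\pi_N$ for a large $N$. The answer $\top$ at $z=\top$ is preserved because we are in a model, and the answer $\bot$ at $z=\bot$ is preserved by monotonicity. Now $h$ depends on $\iota$ and $g$ only through $\pi_N$ of their codes. So the element in Prop.~\ref{reduction}(2) takes finitely many values.

If $b=\bot$, that proposition shows that $\mathcal M$ halts. If $b=\top$, then $\fn{Test}$ and the prefixed tests succeed in the dual premodel. By the prefixed tests, the set of operations of the dual contains $\Ops$. It has the same size as $\Ops$, so it equals $\Ops$. Applying Prop.~\ref{reduction}(2) in the dual, we again conclude that $\mathcal M$ halts.

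Thus $W_0$ and $W_1$ have the same denotation if and only if $\mathcal M$ does not halt.
\end{proof}

\begin{cor}\label{nogo}
The following hold in every model, and in particular for Scott's model and for observational equivalence of the CCV $\lambda\mu$-calculus.
\begin{enumerate}
\item No sound calculus with a recursively enumerable set of theorems proves all valid equations between closed normal forms.
\item There is no computable assignment of finite trees to closed normal forms, with a recursively enumerable comparison of trees, that characterizes equality.
\item The least level on which two unequal closed normal forms differ is not bounded by a computable function of their size.
\end{enumerate}
\end{cor}

\begin{proof}
Each of these would make equality of closed normal forms recursively enumerable.
\end{proof}

\section{Completeness for Numerical Answers}

The gap between the calculus and the model closes when there are enough answers. Let $D$ and $K$ be Scott's solution of the domain equations for the flat domain $R=\mathbb N_\bot$. We adapt normalization by evaluation \cite{BS}, with a depth bound that keeps the answers finite.

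\begin{thm}\label{complete}
Two closed normal forms have the same denotation in this model if and only if they are equal in the CCV $\lambda\mu$-calculus.
\end{thm}

\begin{proof}
Soundness follows from (F1). For the converse, fix $L\ge1$. A \emph{name} is a pair $(i,X)$ with $1\le i\le L$. Let $t$ be a $\beta$-normal value or continuation whose free variables have names with index greater than $l$, where $l\le L$. We define a tree $\fn{tree}_l(t)$, which is a dot if $l=0$. If $l\ge1$, apply $t$ to new variables with names of index $l$, and contract the redex if there is one. This yields a normal jump $x(t_1,\ldots,t_r)$. The root of $\fn{tree}_l(t)$ carries the name of $x$, and its children are the $\fn{tree}_{l-1}(t_j)$.

These are the initial parts of the infinite $\eta$-expansion of $t$. Closed $\beta$-normal forms that are not $\eta$-equal have different expansions \cite[Ch.~10]{Ba}. By (F1), it suffices to show that the denotation of a closed $t$ determines $\fn{tree}_L(t)$.

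We code sequences of $L$ trees as natural numbers. By recursion on the index, we define $\fn{quote}_l$ and elements $v_i^X$ for $i\ge1$. Let $\fn{quote}_0(f)$ be the dot. Let $\fn{quote}_l(f)$ be the $l$-th component of $f(\vec v_l)$, where $\vec v_l$ is $(v^D_l,v^K_l)$ or $v^D_l$ according to the sort of $f$. The $l$-th component of $v^X_i(x_1,\ldots,x_r)$ is a dot if $l>i$. For $l\le i$, it is the tree with root $(i,X)$ and children $\fn{quote}_{l-1}(x_j)$. The whole answer is $\bot$ if one of these is undefined. All these functions are continuous.

First, $v_i^X(\vec v_j)$ is a sequence of trees, by induction on $i+j$. Indeed, it needs only answers $v_j^{X'}(\vec v_l)$ with $l<i$. Next, every normal jump whose variables denote elements $v_i^X$ has a sequence of trees as its answer. This is proved by induction on the jump. Each argument of the head is either a variable, which we have just treated, or an abstraction whose body is a smaller jump of the same kind.

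Now interpret each variable named $(i,X)$ by $v^X_i$. By induction on $l$, applying $\fn{quote}_l$ to the denotation of $t$ gives $\fn{tree}_l(t)$. In the induction step, the head variable has index at least $l$ and the answer is defined, so its $l$-th component is the required tree.
\end{proof}

\section{Conclusion}

We determined how far the complete call-by-value $\lambda\mu$-calculus is from its continuation models in two basic cases.
\begin{enumerate}
\item If the answers are the natural numbers, the calculus is complete for Scott's model on normal forms.
\item If the answers are $\bot$ and $\top$, there are four order-extensional models up to finite elements. No effective calculus is complete for any of them, even on normal forms.
\end{enumerate}
We have not treated finite answer domains with more than two elements, nor delimited control operators in the terms being compared. Our proof uses jumps, and it makes no claim about the fragment without control.

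David and Py showed by a counterexample that B\"ohm's theorem fails for the call-by-name $\lambda\mu$-calculus \cite{DP}. A counterexample leaves room for adding the missing equations, and Thm.~\ref{main} rules this out for call-by-value. Loader proved that observational equivalence of finitary PCF is undecidable \cite{Lo}. His result concerns finite types. In our setting every finite level is decidable, as Padovani \cite{Pa} and Laird \cite{L07} showed for the deterministic case, and trivially so in Scott's model. The undecidability found here has a different source: a single normal form can force its arguments to describe all the levels, one after another.

\end{document}
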